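\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ann}{\mathbb A}
\newcommand{\Dir}{\mathcal D}
\newcommand{\Y}{\mathcal Y}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Sharp van der Pauw inequalities for conductors with arbitrarily many holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two four-point resistances $R_1,R_2$ measured on the outer edge of a plane conductor. For a homogeneous film of unit sheet resistance without holes, van der Pauw's formula states that $e^{-\pi R_1}+e^{-\pi R_2}=1$. Szyma\'nski, Cie\'sli\'nski and \L api\'nski conjectured that holes can only lower the left-hand side. This was known for one hole. We prove it for an arbitrary compact insulating set, and show that equality holds exactly when the set is removable for functions with finite Dirichlet integral. We also find the sharp bound in the opposite direction. Among all samples with a hole-free collar of given modulus, whatever the number of holes, the extremal one is an annulus with contacts at the vertices of a rectangle. Finally, for a measurable, possibly anisotropic conductivity, we show that the sheet resistance returned by van der Pauw's formula lies between the extreme local values. The proofs use a comparison principle in slit coordinates and a positivity theorem for a quadratic differential on the Schottky double.
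\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\C$ be a Jordan domain with boundary $\Gamma_0$, and let $K\subset\Omega$ be a compact set such that $D:=\Omega\setminus K$ is connected. We call $D$ a \emph{sample}, and regard it as a film of unit sheet resistance out of which $K$ has been cut. The sample is \emph{finitely connected} if $K$ has finitely many components, called \emph{holes}, none of which is a point. Four distinct \emph{contacts} $a,b,c,d$ lie on $\Gamma_0$ in counterclockwise order. Suppose that a unit current enters at $a$ and leaves at $b$, and that no current crosses the rest of $\partial D$. Let $R_1$ be the potential at $d$ minus the potential at $c$. Define $R_2$ in the same way with $(b,c,d,a)$ in place of $(a,b,c,d)$; see Problem~\ref{prob:u} for the precise formulation. Set
\begin{equation}\label{XY}
X:=e^{-\pi R_1},\qquad Y:=e^{-\pi R_2}.
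\end{equation}
Van der Pauw \cite{vdP} proved that $X+Y=1$ when $K=\emptyset$. This identity holds for every shape and every position of the contacts, and it is the basis of a standard laboratory method for measuring sheet resistance.

The identity fails when there are holes. On the basis of experiments and of explicit formulas for the annulus, Szyma\'nski, Cie\'sli\'nski and \L api\'nski \cite[eq.~(2)]{SCL} conjectured that
\begin{equation}\label{conj}
X+Y\le1
\end{equation}
for all samples with holes. For a single hole they later conjectured a second envelope \cite{SLC}. To describe it, let $\Ann_r:=\{r<|\zeta|<1\}$, and let $\vt_j(\cdot,r)$ be the Jacobi theta functions with nome $r\in(0,1)$. Define $\Y_r:(0,1)\to(0,1)$ by
\begin{equation}\label{Yr}
X=\frac{\vt_2(\alpha,r)^2}{\vt_2(0,r)^2},\qquad
\Y_r(X)=\frac{\vt_1(\alpha,r)^2}{\vt_2(0,r)^2},\qquad 0<\alpha<\frac\pi2.
\end{equation}
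This is the curve traced by $(X,Y)$ for $D=\Ann_r$ when the contacts form a rectangle. Both one-hole conjectures were treated by Miyoshi, Crowdy and Nelson \cite{MCN1,MCN2} by means of the prime function and Fay's trisecant identity, with the following result.

\begin{theorem}[one hole]\label{thm:old}
If $D$ is conformally equivalent to $\Ann_r$, then $\Y_r(X)\le Y\le 1-X$.
\end{theorem}

Samples with two holes were studied experimentally and numerically in \cite{SWC}. We know of no proof of either bound for two or more holes. Rayleigh's monotonicity law does not apply, because $R_1$ and $R_2$ are not energies. Their sensitivities to a local change of resistivity take both signs; see \cite{KK,KWPH} and \eqref{var} below.

Our aim is to determine both envelopes for arbitrary $K$. Two definitions are needed. The set $K$ is \emph{negligible} if it has zero area and every bounded function with finite Dirichlet integral on $D$ belongs to $H^1_{\rm loc}(\Omega)$. These are the null sets for extremal distance of Ahlfors and Beurling \cite{AB,VG}, although we shall not use this fact. An \emph{$r$-collar} is a subdomain $A\subset D$ which is the image of $\Ann_r$ under a conformal map taking the unit circle onto $\Gamma_0$. For example, if $\Omega$ is the unit disc and $K\subset\{|z|\le r\}$, then $\Ann_r$ is an $r$-collar.

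\begin{theorem}[main result]\label{thm:main}
For every sample $D=\Omega\setminus K$ and every choice of contacts the following statements hold.
\begin{enumerate}
\item $X+Y\le1$, with equality if and only if $K$ is negligible. The inequality is strict for every finitely connected sample with at least one hole.
\item If $D$ has an $r$-collar, then $Y\ge\Y_r(X)$. For finitely connected $D$, equality holds if and only if there is a conformal map of $D$ onto $\Ann_r$ that takes the contacts to the vertices of a rectangle inscribed in the unit circle.
\item Conversely, every pair $(X,Y)$ with $0<X<1$ and $\Y_r(X)\le Y\le1-X$ is produced by a sample with an $r$-collar.
\end{enumerate}
\end{theorem}

Statement (1) proves the conjecture \eqref{conj}. Statement (2) gives an error bound for van der Pauw's formula that does not depend on the number or the shapes of the holes.

\begin{corollary}\label{cor:main}
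If $D$ has an $r$-collar, then
\begin{equation}\label{twosided}
1-4r^2\le\frac{\vt_4(0,r^2)}{\vt_3(0,r^2)}\le X+Y\le1.
\end{equation}
The middle inequality is an equality for $\Ann_r$ with contacts at the vertices of a square.
\end{corollary}

The method used for \eqref{conj} also applies to inhomogeneous films. Let $K=\emptyset$, and let the sheet conductivity be a measurable, symmetric, positive definite matrix $\sigma(z)$, with $\sigma$ and $\sigma^{-1}$ bounded. The local sheet resistance is $\rho:=(\det\sigma)^{-1/2}$. The value reported by van der Pauw's method is the unique $\rho_*>0$ with $e^{-\pi R_1/\rho_*}+e^{-\pi R_2/\rho_*}=1$. For small perturbations of a constant, $\rho_*$ is a weighted average of $\rho$ \cite{KK,KWPH}. The next theorem requires no smallness.

\begin{theorem}\label{thm:inhom}
One has $\operatorname{ess\,inf}\rho\le\rho_*\le\operatorname{ess\,sup}\rho$. Both inequalities are strict unless $\rho$ is constant almost everywhere.
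\end{theorem}

The proofs do not use Theorem~\ref{thm:old}. Section~\ref{sec:pot} collects the basic properties of the potentials. In Section~\ref{sec:upper} we take one complex potential as a coordinate and prove Theorem~\ref{thm:main}(1) and Theorem~\ref{thm:inhom} by the maximum principle. Such coordinates are a standard tool in plane conductivity, see \cite{AN}. The comparison with a convex solution is of the kind used to show that option prices increase with volatility \cite{EJS}. In Section~\ref{sec:pos} we show that a certain quadratic differential which is nonnegative on the outer edge is positive on every hole. The proof starts from the classical count of zeros on the ovals of a real curve, as used for instance in \cite{KO}. In Section~\ref{sec:lower} we combine this with quasiconformal variations, in the tradition of Teichm\"uller and Schiffer (see \cite{Str}), and finish the proof of Theorem~\ref{thm:main}. The theta function computations for the annulus are given in the Appendix.

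\begin{remark}[Notation]
All quantities are conformally invariant, so we take $\Omega$ to be the unit disc. A finitely connected sample is assumed, after a further conformal map, to be bounded by analytic curves $\Gamma_0,\Gamma_1,\dots,\Gamma_g$. The open arcs of $\Gamma_0$ between the contacts are $\gamma_1=(a,b)$, $\gamma_2=(b,c)$, $\gamma_3=(c,d)$, $\gamma_4=(d,a)$, and their indices are taken modulo $4$. We write $S:=\{0<\Im w<\pi\}$, and $\Dir(D)$ for the space of functions in $H^1_{\rm loc}(D)$ with finite Dirichlet integral.
\end{remark}

\section{The complex potentials}\label{sec:pot}

It is convenient to inject the current $\pi$ rather than $1$.

\begin{problem}\label{prob:u}
Find a real harmonic function $u_1$ in $D$ such that:
\begin{enumerate}
\item $u_1-\log|(z-b)/(z-a)|\in\Dir(D)$;
\item for every $\phi\in\Dir(D)$ that is smooth up to the boundary near $\Gamma_0$,
\begin{equation}\label{weak}
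\int_D\nabla u_1\cdot\nabla\phi=\pi\bigl(\phi(a)-\phi(b)\bigr).
\end{equation}
\end{enumerate}
\end{problem}

The potentials $u_2,u_3,u_4$ are obtained by shifting the contacts cyclically. Thus $u_j$ has its source and its sink at the ends of $\gamma_j$. We put
\begin{equation}\label{ell}
\ell_1:=\pi R_1=u_1(d)-u_1(c),\qquad \ell_2:=\pi R_2=u_2(a)-u_2(d).
\end{equation}

\begin{lemma}\label{lem:collar}
Problem~\ref{prob:u} has a solution, unique up to a constant. In the coordinate $\zeta\in\Ann_r$ of an $r$-collar,
\[
u_1=\log\left|\frac{\zeta-b}{\zeta-a}\right|+\eta,
\]
where $\eta$ extends harmonically to $r<|\zeta|<1/r$. On each compact subset of this ring, $|\nabla\eta|\le C|a-b|$, where $C$ depends only on $r$ and on the subset.
\end{lemma}

\begin{proof}
Every sample has a collar. Let $u^0:=\log|(\zeta-b)/(\zeta-a)|$, and let $\chi$ be a smooth radial cutoff that equals $1$ near $|\zeta|=1$ and $0$ near $|\zeta|=r$. The function $F:=\Delta(\chi u^0)$ is supported in a fixed compact subring, has zero integral, and satisfies $|F|\le C|a-b|$. The function $u_1=\chi u^0+\tilde\eta$ solves the problem if $\tilde\eta\in\Dir(D)$ and
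\begin{equation}\label{riesz}
\int_D\nabla\tilde\eta\cdot\nabla\phi=\int F\phi\qquad\text{for all }\phi\in\Dir(D).
\end{equation}
By the Poincar\'e inequality on the subring and the Riesz theorem, such $\tilde\eta$ exists, and $\|\nabla\tilde\eta\|_{L^2(D)}\le C|a-b|$. The function $\eta=\tilde\eta+(\chi-1)u^0$ is harmonic in $\Ann_r$, obeys the same bound there, and satisfies the Neumann condition on the unit circle. Reflection and interior estimates give the claim about $\eta$. The difference of two solutions is itself an admissible test function, so it is constant.
\end{proof}

\begin{lemma}\label{lem:slit}
Let $D$ be finitely connected. Then $u_j$ is the real part of a conformal map $f_j=u_j+i\psi_j$ of $D$ onto $S$ minus $g$ horizontal segments of positive length. One has $\psi_j=\pi$ on $\gamma_j$ and $\psi_j=0$ on $\Gamma_0\setminus\overline{\gamma_j}$. The source is sent to $+\infty$ and the sink to $-\infty$. These properties determine $f_j$ up to a real constant.
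\end{lemma}

\begin{proof}
The flux of $u_j$ around each hole vanishes, so the conjugate function $\psi_j$ is single valued. It is constant on each $\Gamma_i$, $i\ge1$, and on the two arcs of $\Gamma_0$, and it jumps by $\pi$ at the source and at the sink. Normalize it as stated. By the argument principle, a value outside finitely many horizontal lines is taken once if it lies in $S$, and is not taken otherwise. Since $f_j$ is open, it is univalent, and the holes correspond to the segments $f_j(\Gamma_i)$. Conversely, the real part of any map with these properties satisfies the Neumann condition and has the required logarithmic singularities.
\end{proof}

For a general sample, choose finitely connected samples $D_n\uparrow D$ with the same outer edge. We mark their potentials with a superscript $(n)$.

\begin{lemma}\label{lem:exh}
After normalization, $f_j^{(n)}$ converges locally uniformly on $D\cup\Gamma_0$, away from the ends of $\gamma_j$, to a univalent map $f_j:D\to S$ with $\Re f_j=u_j$. In particular $(X_n,Y_n)\to(X,Y)$, and $0<X,Y<1$.
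\end{lemma}

\begin{proof}
Use a fixed collar in \eqref{riesz}. The fields $\nabla\tilde\eta_n$, extended by zero, are bounded in $L^2(D)$. Any weak limit is the gradient of a solution of \eqref{riesz} for $D$. Together with Lemma~\ref{lem:collar} this gives the convergence. The limit is nonconstant, hence univalent. By Hopf's lemma for $\psi_j$, the function $u_j$ is strictly increasing along $\Gamma_0\setminus\overline{\gamma_j}$. Hence $\ell_1,\ell_2>0$.
\end{proof}

\section{The upper envelope}\label{sec:upper}

\subsection{Comparison in the slit strip}\label{ss:strip}

Let $D$ be finitely connected. Normalize $f_1(c)=0$ and $f_2(a)=0$, and take $w=x+iy=f_1(z)$ as the coordinate. The sample becomes $S\setminus E$, where $E$ is the union of the slits. The contacts $a,b,c,d$ become $+\infty,-\infty,0,\ell_1$. Write
\[
T:=f_2\circ f_1^{-1}=u+i\psi .
\]
Then $\psi=\pi$ on $(-\infty,0)$, and $\psi=0$ on the rest of $\partial S\setminus\{0\}$. Moreover, $T(\ell_1)=\log Y$, and $T=O(e^{-x})$ as $x\to+\infty$. If there are no holes, $T$ is the function
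\[
T^0(w):=\log(1-e^{-w})=u^0+i\psi^0,
\]
for which
\begin{equation}\label{convex}
T^0(\ell_1)=\log(1-X),\qquad \psi^0_x=\Im\frac1{e^w-1}<0\quad\text{in }S.
\end{equation}
On each slit $\psi$ has the same constant value on both sides, so it extends continuously to $S$. Define
\begin{equation}\label{H}
H(x,y):=\int_x^\infty\psi(x',y)\,dx',\qquad
H^0(x,y):=\int_x^\infty\psi^0(x',y)\,dx',\qquad W:=H-H^0 .
\end{equation}
The function $W$ is continuous on $\overline S$, vanishes on $\partial S$, and is $O(1+|x|)$.

\begin{proposition}\label{prop:comp}
One has $W\ge0$ in $S$ and
\begin{equation}\label{normal}
W_y(\ell_1,0)=\log\frac{1-X}{Y}.
\end{equation}
If there is at least one hole, this derivative is positive.
\end{proposition}

\begin{proof}
The closed form $\Im(T\,dw)=\psi\,dx+u\,dy$ has zero period around each slit, because $\psi$ and $y$ are constant there. Let $V$ be its primitive in $S\setminus E$. On each horizontal line that misses $E$, the sum $V+H$ is constant. The constant does not depend on the line, since $T\to0$ as $x\to+\infty$. By continuity, $V+H$ is constant on $S\setminus E$. Thus $H$ is harmonic in $S\setminus E$, and $H_y=-u$. In the same way $H^0$ is harmonic in $S$, and $H^0_y=-u^0$. This proves \eqref{normal}.

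For large $|x|$ the function $W$ is harmonic, vanishes on both edges of the strip, and grows at most linearly. Expanding it in the functions $\sin ny$ shows that $W\to0$ as $|x|\to\infty$.

Suppose that $W$ takes a negative value. Then it attains a negative minimum at some $w_0\in S$. By the maximum principle in the connected set $S\setminus E$, the point $w_0$ lies on a slit. The derivative $W_x=\psi^0-\psi$ is continuous in $S$, so $W_x(w_0)=0$. This is true even if $w_0$ is a tip. Along the slit $\psi$ is constant, so $W$ is strictly concave there by \eqref{convex}. Hence $W<W(w_0)$ at the other points of the slit, a contradiction.

If there is a slit, strict concavity also shows that $W\not\equiv0$. Then $W>0$ in $S\setminus E$, and Hopf's lemma gives $W_y(\ell_1,0)>0$.
\end{proof}

\subsection{Arbitrary compact sets}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
For finitely connected samples the inequality, and its strictness, follow from Proposition~\ref{prop:comp}. Lemma~\ref{lem:exh} extends the inequality to all samples. If $K$ is negligible, the potentials of the disc satisfy \eqref{weak} for bounded $\phi$, and hence for all $\phi$ by truncation. So $X+Y=1$ in that case.

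Conversely, let $X+Y=1$. Near $d$, Proposition~\ref{prop:comp} for $D_n$ reads
\[
-\Im\int_d^z\bigl(f_2^{(n)}-T^0(f_1^{(n)})\bigr)\,df_1^{(n)}\ge0 .
\]
Letting $n\to\infty$, we obtain a nonnegative harmonic function in a half-neighborhood of $d$ that vanishes on $\Gamma_0$. Its gradient at $d$ is zero, because $f_2(d)-T^0(f_1(d))=\log Y-\log(1-X)=0$. By Hopf's lemma it vanishes identically. Therefore $f_2=T^0(f_1)$ throughout $D$.

Write $f_1(D)=S\setminus E$, where $E\subset S$ is compact. In the coordinate $w$, the potentials $u_1$ and $u_2$ are the functions $x$ and $u^0$, which are harmonic in all of $S$. For $h\in\{x,u^0\}$, $\chi\in C_0^\infty(S)$ and bounded $\phi\in\Dir(S\setminus E)$, the weak formulation gives
\begin{equation}\label{test}
\int_{S\setminus E}\nabla(\chi\phi)\cdot\nabla h=0 .
\end{equation}
First take $h=x$, take $\chi=1$ near $E$, and take $\phi=x$ on the support of $\chi$. The integral over all of $S$ also vanishes, so $E$ has zero area.

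For general $\phi$, \eqref{test} now says that $\operatorname{div}(\phi\nabla h)=\nabla\phi\cdot\nabla h$ as distributions in $S$, where $\nabla\phi$ is the gradient computed off $E$. Since $\Delta h=0$, the distributional derivative of $\phi$ along $\nabla h$ lies in $L^2_{\rm loc}(S)$. The two smooth fields $\nabla x$ and $\nabla u^0$ are linearly independent at every point, because $u^0_y=-\psi^0_x\ne0$. Hence $\phi\in H^1_{\rm loc}(S)$, and $E$ is negligible in $S$.

Apply this to the real and imaginary parts of $f_1^{-1}$, which are bounded and have finite Dirichlet integral. We find that $f_1^{-1}$ extends holomorphically to $S$. By the argument principle the extension maps $S$ conformally onto $\Omega$. It takes $E$ onto $K$, so $K$ is negligible.
\end{proof}

\subsection{Inhomogeneous conductors}

Let $\sigma$ be as in Theorem~\ref{thm:inhom}. The potentials are defined through their stream functions. Namely, $\psi_j$ is the bounded weak solution of $\operatorname{div}(\sigma\nabla\psi_j/\det\sigma)=0$ with the boundary values of Lemma~\ref{lem:slit}, and $u_j$ is defined by $\nabla\psi_j=\mathcal J\sigma\nabla u_j$, where $\mathcal J$ is the rotation by $\pi/2$.

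The map $f_j=u_j+i\psi_j$ is quasiregular. By the Stoilow factorization and Mori's theorem \cite{AIM}, $f_j=F_j\circ\varphi_j$. Here $F_j$ is holomorphic, and $\varphi_j$ is a quasiconformal self-map of the disc that extends to a bi-H\"older homeomorphism of the closed disc. The bounded harmonic function $\Im F_j$ equals $\pi$ on one arc and $0$ on the complementary arc. Hence $F_j$ is a conformal map onto $S$. The resistances are defined by \eqref{ell}, and they are positive.

\begin{proof}[Proof of Theorem~\ref{thm:inhom}]
Define $T=u+i\psi$, $H$ and $W$ as in Section~\ref{ss:strip}. Now $T$ is a quasiconformal self-map of $S$ with the same boundary values of $\psi$. By H\"older continuity, it decays exponentially as $x\to+\infty$. The definition of $u_j$ and the symmetry of $\sigma$ give
\[
du_1\wedge d\psi_2=du_2\wedge d\psi_1,\qquad d\psi_1\wedge d\psi_2=\det\sigma\;du_1\wedge du_2 .
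\]
In the coordinate $w=f_1(z)$ these identities become
\[
\psi_y=u_x,\qquad \psi_x=-s\,u_y,\qquad\text{where } s:=(\det\sigma)\circ f_1^{-1}.
\]
The first one shows, as before, that $\nabla H=-(\psi,u)$. Thus $H\in W^{2,2}_{\rm loc}(S)$, and \eqref{normal} holds. The second one says that $LH=0$ for the uniformly elliptic operator $L:=\partial_x^2+s\,\partial_y^2$. Since $H^0$ is harmonic,
\begin{equation}\label{LW}
LW=(s-1)H^0_{xx},\qquad H^0_{xx}=-\psi^0_x>0 .
\end{equation}

In the plane, the weak and the strong maximum principles hold for continuous $W^{2,2}_{\rm loc}$ supersolutions of $L$ \cite[Theorems 9.1 and 9.6]{GT}. So does Hopf's lemma, whose proof needs only the weak principle and a smooth barrier.

Multiplying $\sigma$ by a constant, assume that $\operatorname{ess\,inf}\rho=1$. Then $s\le1$ and $LW\le0$. For small $\e>0$, the function $\Psi:=\cosh(\e x)\cos(y/2-\pi/4)$ is positive on $\overline S$, and $L\Psi=(\e^2-s/4)\Psi\le0$. For any $\delta>0$ we have $W+\delta\Psi\ge0$ on the boundary of all long rectangles $\{|x|<M\}\cap S$, hence also inside them. Letting $\delta\to0$ gives $W\ge0$.

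If $\rho$ is not constant, then $W\not\equiv0$ by \eqref{LW}. Hopf's lemma and \eqref{normal} then give $X+Y<1$, that is, $\rho_*>1$. If instead we normalize $\operatorname{ess\,sup}\rho=1$, the same argument applies to $-W$ and gives $\rho_*<1$. For constant $\rho$ it applies to both $W$ and $-W$, and gives $\rho_*=\rho$.
\end{proof}

\section{Positivity of a quadratic differential}\label{sec:pos}

In this section $D$ has $g\ge1$ holes. Its Schottky double $\widehat D$ is a compact Riemann surface of genus $g$. The differential $\omega_j:=df_j$ is real along $\partial D$. It therefore extends meromorphically to $\widehat D$, and its only poles are simple poles at the ends of $\gamma_j$. By uniqueness in Problem~\ref{prob:u}, $\sum_ju_j$ is constant, so $\sum_j\omega_j=0$.

Along $\partial D$ write $\omega_j=k_j\,ds$, where $s$ is arc length, counterclockwise on $\Gamma_0$. The vector $k=(k_1,\dots,k_4)$ takes values in
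\[
\mathcal H:=\Bigl\{k\in\R^4:\ \sum_jk_j=0\Bigr\}.
\]
By Hopf's lemma, $k_j>0$ on $\Gamma_0\setminus\overline{\gamma_j}$. Also $k_j\to+\infty$ at both ends of this arc. For $t\in(0,1)$ define
\begin{equation}\label{Phi}
\Phi:=-t\,\omega_1\omega_3-(1-t)\,\omega_2\omega_4,\qquad Q(k):=-t\,k_1k_3-(1-t)\,k_2k_4 .
\end{equation}
Thus $\Phi=Q(k)\,ds^2$ on $\partial D$.

\begin{proposition}\label{prop:pos}
If $Q(k)\ge0$ on $\gamma_1\cup\dots\cup\gamma_4$, then $Q(k)>0$ on $\Gamma_1\cup\dots\cup\Gamma_g$.
\end{proposition}

We begin with a count of zeros. For $v\in\R^4$ put $\omega_v:=\sum_jv_j\omega_j$. It has a pole between $\gamma_j$ and $\gamma_{j+1}$ exactly when $v_j\ne v_{j+1}$.

\begin{lemma}\label{lem:count}
Let $v$ be nonconstant, and let $\omega_v$ have a multiple zero at a point $\xi\in\Gamma_i$, $i\ge1$. Then $v_j\ne v_{j+1}$ for all $j$, and $v\cdot k\ne0$ on $\gamma_1\cup\dots\cup\gamma_4$.
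\end{lemma}

\begin{proof}
If $\omega_v$ has $m\le4$ poles, it has $2g-2+m$ zeros on $\widehat D$. On each hole it is the differential of a nonconstant real function, so it changes sign there at least twice. A zero at which the sign changes has odd order. Hence $\Gamma_i$ carries at least four zeros counted with multiplicity, and the holes together carry at least $2g+2$. It follows that $m=4$ and that there are no other zeros.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pos}]
Fix $\xi\in\Gamma_i$, $i\ge1$. The vectors $v$ modulo constants form a three-dimensional space, and a multiple zero at $\xi$ imposes two real linear conditions. So there is a $v$ as in Lemma~\ref{lem:count}. We also have $k(\xi)\neq0$. Otherwise one of the two conditions would be void, and we could require in addition that $v_1=v_2$, contrary to the Lemma.

Suppose that $Q(k(\xi))\le0$. The form $Q$ is positive definite on the plane $\{k_3=-k_1,\ k_4=-k_2\}\subset\mathcal H$. Hence the plane $\{k\in\mathcal H: v\cdot k=0\}$ contains a vector with $Q>0$. It also contains $k(\xi)$. So there is a nonzero $n\in\mathcal H$ with
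\begin{equation}\label{null}
v\cdot n=0,\qquad t\,n_1n_3=-(1-t)\,n_2n_4 .
\end{equation}
If some entry of $n$ vanishes, then by \eqref{null} two cyclically adjacent entries vanish. The remaining two, say $n_j$ and $n_{j+1}$, are opposite and nonzero. Then $v\cdot n=0$ gives $v_j=v_{j+1}$, which is impossible.

Thus $n_1n_2n_3n_4<0$. Replace $n$ by $-n$ if necessary, and shift the indices cyclically, which at most interchanges $t$ and $1-t$. We may then assume that $n_1<0$ and $n_2,n_3,n_4>0$. On $\mathcal H$,
\begin{equation}\label{onH}
v\cdot k=c_2k_2+c_3k_3+c_4k_4,\qquad Q(k)=t\,k_3(k_2+k_3+k_4)-(1-t)\,k_2k_4,
\end{equation}
where $c_j:=v_j-v_1$. By Lemma~\ref{lem:count}, $c_2$ and $c_4$ are nonzero.

Consider the arc $\gamma_1$, on which $k_2,k_3,k_4>0$. Of these three functions, only $k_4$ is unbounded near $a$, and only $k_2$ is unbounded near $b$. Since $v\cdot k$ does not vanish on $\gamma_1$, its sign there is that of $c_2$ and also that of $c_4$. Replacing $v$ by $-v$ if necessary, we have $v\cdot k>0$ on $\gamma_1$ and $c_2,c_4>0$. Then $v\cdot n=0$ forces $c_3<0$.

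The ratio $k_2/k_4$ takes all positive values on $\gamma_1$. After multiplying $n$ by a positive number, we can therefore find a point of $\gamma_1$ at which $k_2=n_2$ and $k_4=n_4$. At that point $Q(k)\ge0=Q(n)$. The expression for $Q$ in \eqref{onH} is strictly increasing in $k_3>0$, so $k_3\ge n_3$. As $c_3<0$, this gives $v\cdot k\le v\cdot n=0$, a contradiction.
\end{proof}

\section{The lower envelope}\label{sec:lower}

Fix $g_0\ge1$ and $r,X\in(0,1)$.

\begin{problem}\label{prob:ext}
Minimize $Y$ over all finitely connected samples with at most $g_0$ holes and an $r$-collar, and over all contacts that give the prescribed value of $X$.
\end{problem}

The annulus $\Ann_r$ with a suitable rectangle of contacts is admissible, by \eqref{annXY} below. By Theorem~\ref{thm:main}(1), the infimum is therefore less than $1-X$.

\subsection{Existence of a minimizer}

\begin{lemma}\label{lem:exist}
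Problem~\ref{prob:ext} has a solution.
\end{lemma}

\begin{proof}
Take a minimizing sequence and work in the collar coordinates $\zeta\in\Ann_r$. We first show that the contacts do not collide. Put $p:=|a-b||c-d|$ and $p':=|b-c||d-a|$. By Ptolemy's theorem, $p+p'=|a-c||b-d|$. Lemma~\ref{lem:collar} gives
\[
\Bigl|\log X-\log\frac{p'}{p+p'}\Bigr|\le Cp,\qquad
\Bigl|\log Y-\log\frac{p}{p+p'}\Bigr|\le Cp' .
\]
If $p+p'\to0$ along a subsequence, then $X+Y\to1$, which is impossible. So $p+p'$ is bounded below. Now $p'\to0$ would force $X=0$, and $p\to0$ would force $X=1$. Thus, along a subsequence, the contacts converge to four distinct points.

Normalize $f_1^{(n)}$ and $f_2^{(n)}$ as in Section~\ref{ss:strip}. By Lemma~\ref{lem:collar} we may assume that they converge, on $\Ann_r$ and on the unit circle away from the contacts, to univalent maps $f_1,f_2:\Ann_r\to S$. Let $E_n$ and $E_n'$ be the sets of slits of $f_1^{(n)}$ and $f_2^{(n)}$. They are enclosed by the images of the circle $|\zeta|=\sqrt r$, so they stay in a compact subset of $S$. We may assume that they converge in the Hausdorff metric to sets $E$ and $E'$. Each limit is a union of at most $g_0$ horizontal segments or points. By Hurwitz's theorem, $f_1(\Ann_r)\subset S\setminus E$ and $f_2(\Ann_r)\subset S\setminus E'$.

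The conformal maps $T_n=f_2^{(n)}\circ(f_1^{(n)})^{-1}:S\setminus E_n\to S\setminus E_n'$ converge on $f_1(\Ann_r)$. By Vitali's theorem they converge on $S\setminus E$. By Hurwitz's theorem the limit $T$ is univalent and takes values in $S\setminus E'$. The same holds for the inverse maps, so $T:S\setminus E\to S\setminus E'$ is a conformal bijection. Isolated points of $E$ and $E'$ are removable and correspond to each other, and we discard them.

Now $S\setminus E$ is conformally a sample with at most $g_0$ holes and with the $r$-collar $f_1(\Ann_r)$. By the uniqueness in Lemma~\ref{lem:slit}, its first two complex potentials are the identity and $T$. Convergence on the unit circle shows that it has the prescribed $X$ and that its $Y$ is the infimum.
\end{proof}

\subsection{The first variation}

From now on $D$ is a minimizer, and $A\subset D$ is an $r$-collar with coordinate $\zeta$. Since $X+Y<1$, the sample has $g\ge1$ holes. The potentials $u_1$ and $u_2$ do not depend on $d$. Hence, by \eqref{ell}, moving $d$ counterclockwise changes $\ell_1$ at the rate $k_1(d)>0$ and $\ell_2$ at the rate $-k_2(d)<0$. Define $t\in(0,1)$ by
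\begin{equation}\label{t}
t\,k_1(d)=(1-t)\,k_2(d),
\end{equation}
and let $\Phi$ be given by \eqref{Phi}. Put $\Theta:=-(d\zeta/\zeta)^2$ in $A$ and $\Theta:=0$ in $D\setminus A$. We identify differentials with their coefficients in the coordinate $z$.

\begin{lemma}\label{lem:EL}
There is $\lambda\ge0$ such that $\Phi=\lambda\Theta$ almost everywhere in $D$. If $D$ has an $r'$-collar with $r'<r$, then $\Phi\equiv0$.
\end{lemma}

\begin{proof}
Let $\beta=\beta_1+i\beta_2\in C_0^\infty(D)$. Give $D$ the conductivity
\[
\sigma_\e:=\exp(\e B),\qquad B:=\begin{bmatrix}\beta_1&\beta_2\\ \beta_2&-\beta_1\end{bmatrix}.
\]
Since $\det\sigma_\e=1$, isothermal coordinates turn $(D,\sigma_\e)$ into a homogeneous sample with $g$ holes. The potentials depend smoothly on $\e$. Denote the derivative at $\e=0$ by a dot.

The function $\dot u_1$ is smooth on $\overline D$, has zero Neumann data, and satisfies $\Delta\dot u_1=-\operatorname{div}(B\nabla u_1)$. Use it as a test function for $u_3$, and argue in the same way with $\dot u_2$ and $u_4$. This gives
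\begin{equation}\label{var}
\pi\dot\ell_1=\int_DB\nabla u_1\cdot\nabla u_3=\Re\int_D\beta f_1'f_3',\qquad
\pi\dot\ell_2=\int_DB\nabla u_2\cdot\nabla u_4=\Re\int_D\beta f_2'f_4' .
\end{equation}
By the implicit function theorem we can move $d$ with $\e$ so that $\ell_1$ stays constant. By \eqref{t} and \eqref{var}, the total derivative of $\ell_2$ is then
\begin{equation}\label{total}
\dot\ell_2+\frac{t}{1-t}\,\dot\ell_1=-\frac1{\pi(1-t)}\Re\int_D\beta\Phi .
\end{equation}

The capacity of the ring $A$ for the conductivity $\sigma_\e$ is the minimum of the energy, and at $\e=0$ the minimizer is $\log|\zeta|/\log r$. Its derivative is therefore
\[
\frac1{(\log r)^2}\int_AB\nabla\log|\zeta|\cdot\nabla\log|\zeta|=-\frac1{(\log r)^2}\Re\int_D\beta\Theta .
\]
If $\Re\int\beta\Theta>0$, the modulus of $A$ increases, so the deformed sample has an $r$-collar for small $\e>0$. Since $\ell_2=-\log Y$ is maximal, \eqref{total} gives $\Re\int\beta\Phi\ge0$. If a real linear functional is nonnegative wherever a second, nonzero one is positive, then it is a nonnegative multiple of the second. This proves the first claim.

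If there is an $r'$-collar with $r'<r$, then every small deformation is admissible. In that case \eqref{total} vanishes for all $\beta$.
\end{proof}

\subsection{The minimizer is an annulus}

\begin{proposition}\label{prop:ann}
Every solution of Problem~\ref{prob:ext} is conformally equivalent to $\Ann_r$, with the contacts at the vertices of a rectangle.
\end{proposition}

\begin{proof}
The coordinate $\zeta$ extends analytically across $\Gamma_0$, and $\Theta=(d\arg\zeta)^2$ there. By Lemma~\ref{lem:EL}, $Q(k)\ge0$ on $\Gamma_0$. By Proposition~\ref{prop:pos}, $Q(k)>0$ on $\Gamma_1$. In particular $\Phi\not\equiv0$. Hence $\lambda>0$, and $D\setminus A$ has zero area.

Recall that a trajectory of $\Phi$ is a curve along which $\Phi$ is positive. Since $\Phi$ is positive along $\Gamma_1$, it has a single valued square root near $\Gamma_1$. The primitive of this square root maps a one-sided neighborhood of $\Gamma_1$ conformally onto a flat cylinder. So this neighborhood is foliated by closed trajectories, each of which encloses exactly one hole. One of them meets $A$, because $D\setminus A$ has zero area. But the trajectory through a point of $A$ is a curve $|\zeta|=\mathrm{const}$, and such a curve encloses all the holes. Therefore $g=1$.

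Thus $D$ is conformally equivalent to some $\Ann_{r'}$, and $r'\le r$ because $A\subset D$. The second claim of Lemma~\ref{lem:EL} excludes $r'<r$.

Finally, the contacts maximize $\ell_2$ subject to a fixed value of $\ell_1$. By Lagrange's rule they are stationary for $t\ell_1+(1-t)\ell_2$, the multiplier being fixed by \eqref{t}. By Lemma~\ref{lem:rect}, they form a rectangle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2),(3)]
By Proposition~\ref{prop:ann} and \eqref{annXY}, the minimum in Problem~\ref{prob:ext} equals $\Y_r(X)$ for every $g_0$. This proves (2) for finitely connected samples, including the case of equality.

For a general sample with an $r$-collar, fix $r'>r$. The samples $D_n$ of Lemma~\ref{lem:exh} have $r'$-collars for large $n$, so $Y_n\ge\Y_{r'}(X_n)$. Let $n\to\infty$ and then $r'\to r$. Since $\Y_r(X)$ is continuous in $(r,X)$, we get $Y\ge\Y_r(X)$.

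For (3), note that the disc and every $\Ann_{r'}$ with $r'\le r$ have $r$-collars. The disc gives $Y=1-X$. The annuli give the values $\Y_{r'}(X)$, which depend continuously on $r'$ and tend to $1-X$ as $r'\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Multiplying out the theta series gives
\[
\vt_1(\alpha,r)^2+\vt_2(\alpha,r)^2=2\,\vt_2(0,r^2)\,\vt_3(2\alpha,r^2).
\]
Using this at $\alpha$ and at $0$, we find that $X+\Y_r(X)=\vt_3(2\alpha,r^2)/\vt_3(0,r^2)$. By the product formula for $\vt_3$, the right-hand side is smallest at $\alpha=\pi/4$, where it equals $\vt_4(0,r^2)/\vt_3(0,r^2)$. For the first inequality in \eqref{twosided}, put $q=r^2$ and note that
\[
\vt_3(0,q)-\vt_4(0,q)=4\sum_{m\ge0}q^{(2m+1)^2}\le4q\sum_{m\ge0}q^{m^2}\le4q\,\vt_3(0,q).\qedhere
\]
\end{proof}

\appendix

\section{Stationary contacts on an annulus}

Let $D=\Ann_r$ and $\vt:=\vt_1(\cdot,r)$. We use the product formula
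\begin{equation}\label{prod}
\vt(z)=2r^{1/4}\sin z\prod_{m\ge1}(1-r^{2m})(1-2r^{2m}\cos2z+r^{4m}).
\end{equation}
Separation of variables and \eqref{prod} show that, up to a constant,
\[
u_1(e^{i\theta})=\sum_{m\ge1}\frac{1+r^{2m}}{1-r^{2m}}\,\frac{\cos m(\theta-\theta_a)-\cos m(\theta-\theta_b)}{m}
=\log\left|\frac{\vt((\theta-\theta_b)/2)}{\vt((\theta-\theta_a)/2)}\right| ,
\]
where $a=e^{i\theta_a}$ and $b=e^{i\theta_b}$. Let $2h_j$ be the length of $\gamma_j$, so that $h_1+\dots+h_4=\pi$. We recover the formulas of \cite{SCL}:
\begin{equation}\label{annXY}
X=\frac{\vt(h_2)\,\vt(h_4)}{\vt(h_1+h_2)\,\vt(h_2+h_3)},\qquad
Y=\frac{\vt(h_1)\,\vt(h_3)}{\vt(h_1+h_2)\,\vt(h_2+h_3)} .
\end{equation}
For a rectangle, $h_1=h_3=\alpha$ and $h_2=h_4=\pi/2-\alpha$, and \eqref{annXY} becomes \eqref{Yr}. By \eqref{prod}, $\vt$ is strictly increasing on $[0,\pi/2]$. So $X$ determines $\alpha$, and $\Y_r$ is well defined.

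\begin{lemma}\label{lem:rect}
If the contacts are stationary for $t\ell_1+(1-t)\ell_2$ for some $t\in(0,1)$, then $h_1=h_3$ and $h_2=h_4$.
\end{lemma}

\begin{proof}
Put $Z:=\vt'/\vt$ and $U:=\vt''/\vt=Z^2+Z'$. Both functions have period $\pi$; the first is odd and the second is even. Write
\[
Z_j:=Z(h_j),\qquad Z_{12}:=Z(h_1+h_2),\qquad Z_{23}:=Z(h_2+h_3),\qquad \Sigma:=Z_1+Z_2+Z_3+Z_4 .
\]
By \eqref{annXY}, stationarity with respect to $a$, $c$ and $d$ means that
\[
Z_{12}=(1-t)Z_1-tZ_4,\qquad Z_{12}=tZ_2-(1-t)Z_3,\qquad Z_{23}=(1-t)Z_3-tZ_4 .
\]
Consequently,
\begin{equation}\label{stat}
(1-t)\Sigma=Z_2+Z_4,\qquad Z_{12}-Z_{23}=(1-t)(Z_1-Z_3).
\end{equation}

The Weierstrass functions satisfy $(\zeta(x)+\zeta(y)+\zeta(z))^2=\wp(x)+\wp(y)+\wp(z)$ when $x+y+z=0$ \cite[\S20.41]{WW}. For the lattice of zeros of $\vt$, the function $\zeta$ differs from $Z$ by a multiple of its argument. So the identity takes the form
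\[
2\bigl(Z(x)Z(y)+Z(y)Z(z)+Z(z)Z(x)\bigr)+U(x)+U(y)+U(z)=\mathrm{const},\qquad x+y+z\in\pi\mathbb Z .
\]
Apply it to the four triples
\[
(h_1,h_2,-h_1-h_2),\quad(h_3,h_4,h_1+h_2),\quad(h_2,h_3,-h_2-h_3),\quad(h_4,h_1,h_2+h_3),
\]
and add the results with the signs $+,-,-,+$. We obtain
\[
U(h_1)-U(h_3)=(Z_{12}-Z_{23})\,\Sigma-(Z_1-Z_3)(Z_2+Z_4).
\]
The right-hand side vanishes by \eqref{stat}.

The heat equation $\vt''=-4r\,\partial_r\vt$ and \eqref{prod} give
\[
U(z)=C(r)+8\sum_{m\ge1}m\left(\frac{1-r^{4m}}{1-2r^{2m}\cos2z+r^{4m}}-1\right),
\]
which is a strictly increasing function of $\cos2z$. Hence $\cos2h_1=\cos2h_3$. Since $h_1,h_3>0$ and $h_1+h_3<\pi$, we conclude that $h_1=h_3$. A cyclic shift of the contacts interchanges $X$ and $Y$ in \eqref{annXY}, so the same argument gives $h_2=h_4$.
\end{proof}

\end{document}
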